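\documentclass{amsart}
\usepackage{mathptmx, amssymb, colonequals, hyperref}
\DeclareMathAlphabet{\mathcal}{OMS}{cmsy}{m}{n}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\ge{\geqslant}
\def\le{\leqslant}

\def\depth{\operatorname{depth}}
\def\End{\operatorname{End}}
\def\GL{\operatorname{GL}}
\def\Hom{\operatorname{Hom}}
\def\Proj{\operatorname{Proj}}
\def\Supp{\operatorname{Supp}}
\def\Sym{\operatorname{Sym}}

\def\frakm{\mathfrak{m}}

\def\FF{\mathbb{F}}
\def\PP{\mathbb{P}}
\def\QQ{\mathbb{Q}}
\def\RR{\mathbb{R}}
\def\ZZ{\mathbb{Z}}

\def\calG{\mathcal{G}}
\def\calH{\mathcal{H}}
\def\calI{\mathcal{I}}
\def\calN{\mathcal{N}}
\def\calO{\mathcal{O}}
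\def\calS{\mathcal{S}}
\def\calU{\mathcal{U}}

\begin{document}
\title[Optimal asymptotic vanishing for thickenings]{Optimal asymptotic vanishing for \\ the cohomology of thickenings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X_t$ be the $t$-th thickening of a closed subscheme $X$ of a polarized projective scheme $Y$. For $Y$ smooth and $X$ an equidimensional local complete intersection, Bhatt, Blickle, Lyubeznik, Singh, and Zhang found a constant $c$ such that $H^k(X_t,\mathcal{O}_{X_t}(j))=0$ whenever $k<\dim X$ and $j<-ct$. We determine the optimal linear bound, up to an additive constant. Its slope is the nef threshold of the normal bundle in characteristic zero, and the growth rate of the regularity of the Frobenius pullbacks of the normal bundle in positive characteristic. We then drop all hypotheses on $X$ and $Y$: a linear bound holds below the asymptotic depth of the thickenings, no bound holds at that depth, and the optimal slope is a partial ampleness threshold on the exceptional divisor. Examples show that the slope may be irrational, and that in positive characteristic it may be nonzero for a smooth subvariety of projective space.
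\end{abstract}
\maketitle

\section{Introduction}

Fix a projective scheme $Y$ over a field $\FF$, an ample line bundle $\calO_Y(1)$, and a nonempty closed subscheme $X$ with ideal sheaf $\calI$. The $t$-th \emph{thickening} $X_t$ is the subscheme cut out by~$\calI^t$. For local complete intersections (lci), Bhatt, Blickle, Lyubeznik, Singh, and Zhang obtained a substitute for Kodaira vanishing that is valid in every characteristic:

\begin{theorem}\cite[Theorem~1.2]{BBLSZ2}
\label{theorem:BBLSZ}
If $Y$ is smooth and $X$ is equidimensional and lci, then there is an integer $c\ge0$ such that
\[
H^k(X_t,\ \calO_{X_t}(j))=0\qquad\text{whenever } t\ge1,\ \ k<\dim X,\ \text{ and } j<-ct.
\]
\end{theorem}

They showed that linear growth in $t$ does occur, and that the statement can fail if either hypothesis on $X$ is omitted. It remains to find the best bound, and to find what is true for arbitrary $X$ and $Y$. Both problems concern the numbers
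\[
\nu_k(t)\colonequals\sup\big\{j\in\ZZ \mid H^i(X_t,\ \calO_{X_t}(-j))\neq0\ \text{ for some } i\le k\big\},\qquad k\ge 0.
\]
One has $0\le\nu_k(t)\le\infty$, and Theorem~\ref{theorem:BBLSZ} reads $\nu_{\dim X-1}(t)\le ct$. Since $\nu_k(t)$ is unaffected by field extensions, \emph{we take $\FF$ to be algebraically closed throughout}.

In the setting of Theorem~\ref{theorem:BBLSZ}, we attach a real number $\sigma\ge0$ to the normal bundle $\calN\colonequals(\calI/\calI^2)^\vee$. In characteristic zero, $\sigma$ is the least $x\ge0$ for which $\zeta+xH$ is nef on $\PP(\calN)\colonequals\Proj\Sym\calN$, where $\zeta$ is the tautological class and $H$ is the pullback of $\calO_X(1)$. In characteristic $p>0$, let $F$ be the absolute Frobenius morphism, and set
\[
\sigma\colonequals\max\Big\{0,\ \lim_{e\to\infty}\frac{r(F^{e*}\calN)}{p^e}\Big\},
\]
where $r(V)$ is the supremum of the integers $j$ for which $V(j)$ has nonzero higher cohomology; the limit exists by Corollary~\ref{corollary:frobenius}. The optimal form of Theorem~\ref{theorem:BBLSZ} is then:

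\begin{theorem}
\label{theorem:lci}
Suppose $Y$ is smooth, and $X$ is equidimensional and lci, of dimension $d\ge1$. Then there is a constant $C$ such that
\[
\nu_{d-1}(t)\ \le\ \sigma t+C\qquad\text{for all } t\ge1.
\]
The opposite inequality $\nu_{d-1}(t)\ge\sigma t-C$ holds for all $t\ge 1$ in characteristic zero, and for infinitely many $t$ in positive characteristic.
\end{theorem}

In particular, there is a vanishing bound independent of $t$ precisely when $\sigma=0$; in characteristic zero, this means that $\calN$ is nef.

For arbitrary $X$ and $Y$, the normal bundle is replaced by the exceptional divisor
\[
\pi\colon Z\colonequals\Proj\bigoplus_{t\ge0}\calI^t/\calI^{t+1}\longrightarrow X
\]
of the blowup of $Y$ along $X$. Set $\calN_Z\colonequals\calO_Z(-1)$, the dual of the tautological line bundle, and $H\colonequals\pi^*\calO_X(1)$. Let $Z_i$ be the closed subset of $Z$ whose closed points $z$ are those with $\depth\calO_{Z,z}\le i$. Using the notion of $q$-ampleness recalled in \S\ref{section:prelim}, define
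\[
c_k\colonequals\inf\big\{x\in\QQ_{>0}\mid \calN_Z+xH\ \text{ is $(i-k-1)$-ample on $Z_i$ for each } i>k\big\}.
\]
We write $\depth X_t$ for the least depth of a local ring of $X_t$ at a closed point.

\begin{theorem}
\label{theorem:general}
Let $Y$ be any projective scheme, and $X$ any nonempty closed subscheme. Then $\depth X_t$ has a constant value $\delta$ for $t\gg0$. If $k\ge\delta$, then $\nu_k(t)=\infty$ for all $t\gg0$. If $0\le k<\delta$, then
\[
\limsup_{t\to\infty}\frac{\nu_k(t)}{t}\ =\ c_k\ <\ \infty,
\]
and there is a constant $C$ with the following property:
\begin{enumerate}
\item In positive characteristic, $\nu_k(t)\le c_kt+C$ for all $t\gg0$, and $\nu_k(t)\ge c_kt-C$ for infinitely many $t$.
\item In characteristic zero, $\nu_k(t)\ge c_kt-C$ for all $t$. Hence $\nu_k(t)/t$ converges to $c_k$.
\end{enumerate}
\end{theorem}

Depth is therefore the only obstruction to a linear bound. For instance, the conclusion of Theorem~\ref{theorem:BBLSZ} holds for a pair $X\subseteq Y$ if and only if every $X_t$ is Cohen-Macaulay and equidimensional. We leave one point open: in characteristic zero, we do not know whether $\nu_k(t)-c_kt$ is bounded above in the generality of Theorem~\ref{theorem:general}; see Remark~\ref{remark:open}.

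Earlier bounds in characteristic zero include the Kodaira vanishing theorem for thickenings~\cite[Theorem~1.4]{BBLSZ1}, a linear bound for lci varieties due to Lazarsfeld and recorded in~\cite{DM1}, and a bound of Dao and Monta\~no~\cite{DM2}, for Cohen-Macaulay coordinate rings, whose slope is given by the degrees of the generators of the normal module. The characteristic zero case of Theorem~\ref{theorem:lci} is an analogue, for negative twists, of results of Cutkosky, Ein, and Lazarsfeld~\cite{CEL} and Niu~\cite{Niu} on the regularity of $\calI^t$, and we use Fujita vanishing as they do. The other cases rest on a comparison of vanishing thresholds for complexes with the same supports, Proposition~\ref{proposition:support}. Theorem~\ref{theorem:general}\,(2) also uses a theorem of Totaro~\cite{Totaro}.

The slope $\sigma$ may be irrational for an lci surface in projective space, see Example~\ref{example:irrational}. In positive characteristic it may be nonzero for a smooth subvariety of projective space, see Example~\ref{example:smooth}. Example~\ref{example:oscillation} shows that, in each positive characteristic, ``infinitely many~$t$'' cannot be improved to ``all $t\gg0$'' in either theorem.

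\section{Preliminaries}
\label{section:prelim}

The letter $C$ denotes a nonnegative constant, independent of the running variables, that may be enlarged from one occurrence to the next. Tensor powers of a line bundle $L$ are written $L^m$, while $\QQ$-line bundles are written additively.

Let $P$ be a projective scheme with an ample line bundle $A$. For a complex $E$ in the bounded derived category $D^b_{coh}(P)$, set
\[
r(E)\colonequals\sup\big\{m\in\ZZ\mid H^i(P,\ E\otimes A^m)\neq0\ \text{ for some } i>0\big\}\ \in\ \ZZ\cup\{\pm\infty\}.
\]
For a coherent sheaf $G$, the number $r(G[q])$ thus records the cohomology of twists of $G$ in degrees greater than $q$. One has
\[
r(E\otimes A^a)=r(E)-a,\qquad r(E[1])\le r(E),\qquad r(E)\le\max\{r(E'),\,r(E'')\},
\]
the last for any exact triangle $E'\to E\to E''$. If $E\in D^{\le0}$, then $r(E)<\infty$ by Serre vanishing; if $E\in D^{\le-\dim P}$, then $r(E)=-\infty$. Consequently, a resolution $\cdots\to G_1\to G_0\to G\to0$ by coherent sheaves yields
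\begin{equation}
\label{equation:resolution}
r(G)\ \le\ \max_{i<\dim P}r(G_i).
\end{equation}
If the support of a coherent sheaf $G$ has positive dimension, then $r(G)$ is finite.

Each coherent sheaf on $P$ has a finite filtration with quotients of the form $\calO_W\otimes A^a$, where $W$ is an integral closed subscheme of its support. A line bundle $B$ that is generated by $N$ sections gives rise to an exact Koszul complex
\begin{equation}
\label{equation:koszul}
0\longrightarrow\calO_P\longrightarrow B^{\oplus N}\longrightarrow (B^2)^{\oplus\binom{N}{2}}\longrightarrow\cdots\longrightarrow B^N\longrightarrow0.
\end{equation}

A line bundle $L$ is \emph{$q$-ample} on a closed subset $S\subseteq P$ if, for each coherent sheaf $G$ supported on $S$, one has $H^i(P,\ G\otimes L^u)=0$ for $i>q$ and $u\gg0$. This is the naive $q$-ampleness of~\cite{Totaro}. It can be tested on the reduced irreducible components of $S$. It is also unchanged on replacing $L$ by a positive power, and so makes sense for $\QQ$-line bundles.

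We use the following three theorems.

\emph{Mumford's theorem} \cite[\S1.8]{Lazarsfeld}. Suppose $A^b$ is very ample, $G$ is coherent, and $m>r(G)+b\dim P$. Then $G\otimes A^m$ is $0$-regular with respect to $A^b$. Hence it is globally generated, and $H^0(G\otimes A^m)\otimes H^0(A^{bl})\to H^0(G\otimes A^{m+bl})$ is surjective for each $l\ge0$.

\emph{Fujita's theorem} \cite{Fujita}. There is an integer $m_0\ge0$ such that $H^i(P,\ A^m\otimes M)=0$ for all $i>0$, all $m\ge m_0$, and all nef line bundles $M$.

\emph{Totaro's theorem} \cite[\S6]{Totaro}. Suppose $P$ is integral of dimension $n$, the characteristic is zero, and $B$ is a sufficiently high power of $A$, so that it is Koszul-ample. If a line bundle $M$ satisfies $H^{q+i}(P,\ M\otimes B^{-n-i})=0$ for all $i\ge1$, then $M$ is $q$-ample. In particular, there is a constant $C$ such that every line bundle $M$ with $r(M[q])<-C$ is $q$-ample.

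Lastly, for a coherent sheaf $G$ on $Y$, let $\nu_k(G)$ be the supremum of the integers $j$ such that $H^i(Y,\ G(-j))\neq0$ for some $i\le k$. Thus $\nu_k(t)=\nu_k(\calO_{X_t})$, and $\nu_{-1}=-\infty$. Duality and Serre vanishing give the familiar criterion
\begin{equation}
\label{equation:depth}
\nu_k(G)<\infty\quad\iff\quad\depth G>k,
\end{equation}
where $\depth G$ is the least depth of a stalk at a closed point. Set $\calG_t\colonequals\calI^t/\calI^{t+1}$. From the exact sequence $0\to\calG_t\to\calO_{X_{t+1}}\to\calO_{X_t}\to0$ one obtains
\begin{align}
\label{equation:up}
\nu_k(t+1)\ &\le\ \max\{\nu_k(t),\ \nu_k(\calG_t)\},\\
\label{equation:down}
\nu_k(\calG_t)\ &\le\ \max\{\nu_k(t+1),\ \nu_{k-1}(t)\}.
\end{align}

\section{Proofs of the main theorems, and consequences}

Both theorems depend on the observation that, up to an error independent of the vector bundle $V$, the number $r(E\otimes V)$ sees only the supports of the cohomology sheaves of $E$. We retain the notation $P$ and $A$ from \S\ref{section:prelim}.

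\begin{proposition}
\label{proposition:support}
Let $E,E'\in D^b_{coh}(P)$ be complexes such that
\[
\Supp\calH^i(E')\ \subseteq\ S_i\colonequals\bigcup_{l\ge i}\Supp\calH^l(E)\qquad\text{for each } i.
\]
Then there is a constant $C$ such that $r(E'\otimes V)\le r(E\otimes V)+C$ for all vector bundles $V$.
\end{proposition}

We shall assemble $E'$ from twists of nonnegative shifts of $E$, together with complexes placed so far to the left that they do not affect $r$. D\'evissage of this kind is familiar from the classification of t-structures by supports, see~\cite{AJS}.

\begin{proof}
Let $\calS$ be the class of complexes $E'$ satisfying the hypothesis, and $\calU$ the class of those satisfying the conclusion. Then $\calU$ contains $E$, and is closed under extensions, the shift $[1]$, and twists by powers of $A$. We prove that $\calS[s]\subseteq\calU$ by descending induction on $s\ge0$. For $s\gg0$ this holds because $\calS[s]\subseteq D^{\le-\dim P}$.

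Assume that $\calS[s+1]\subseteq\calU$. A bounded complex is an iterated extension of its shifted cohomology sheaves, so it suffices to fix $i$, and to show that $G[s-i]\in\calU$ for each coherent sheaf $G$ supported on $S_i$. By filtering $G$ and using Noetherian induction, we may assume that $G=\calO_W$ with $W\subseteq S_i$ integral, and that the assertion holds for all sheaves supported on proper closed subsets of $W$.

If $W\subseteq S_{i+1}$, then $\calO_W[s-i]\in\calS[s+1]$, and we are done. Otherwise, let $\eta$ be the generic point of $W$. Then $\calH^i(E)_\eta$ is the top nonzero cohomology module of $E_\eta$, so
\[
\mathcal{E}xt^{-i}(E,\calO_W)_\eta\ =\ \Hom\big(\calH^i(E)_\eta,\ \kappa(\eta)\big)\ \neq\ 0.
\]
For $a\gg0$, the sheaf $\mathcal{E}xt^{-i}(E,\calO_W)\otimes A^a$ is globally generated. Its space of sections is $\Hom(E\otimes A^{-a},\ \calO_W[-i])$, by Serre vanishing for the finitely many nonzero $\mathcal{E}xt^l(E,\calO_W)$ with $l\le-i$. Hence there is an exact triangle
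\[
E\otimes A^{-a}\ \xrightarrow{\ \varphi\ }\ \calO_W[-i]\ \longrightarrow\ Q
\]
in which $\calH^i(\varphi)$ is surjective at $\eta$. For $l\neq i$, the sheaf $\calH^l(Q)$ embeds in $\calH^{l+1}(E)\otimes A^{-a}$, and is thus supported on $S_{l+1}$. The sheaf $\calH^i(Q)$ is an extension of a sheaf supported on $S_{i+1}$ by the cokernel of $\calH^i(\varphi)$, which is supported on a proper closed subset of $W$. The two inductive hypotheses now give $Q[s]\in\calU$. Since $E\otimes A^{-a}[s]\in\calU$, we conclude that $\calO_W[s-i]\in\calU$.
\end{proof}

As Frobenius pushforward preserves supports, the proposition makes $r$ homogeneous up to a bounded error. This is a quantitative counterpart of vanishing theorems of Arapura~\cite[Theorem~5.4]{Arapura2}, Keeler~\cite{Keeler}, and Totaro~\cite[Theorem~5.1]{Totaro}.

\begin{corollary}
\label{corollary:frobenius}
Suppose the characteristic is $p>0$, and fix $E\in D^b_{coh}(P)$. There is a constant $C$ such that, for each vector bundle $V$ with $r(E\otimes V)$ finite, the limit below exists, and
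\[
\Big|\,r(E\otimes V)-\lim_{e\to\infty}\frac{r(E\otimes F^{e*}V)}{p^e}\,\Big|\ \le\ C.
\]
\end{corollary}

\begin{proof}
Set $E'\colonequals\bigoplus_{a=0}^{p-1}F_*(E\otimes A^a)$. As $F$ is a finite homeomorphism, $\calH^i(E')$ is coherent and has the same support as $\calH^i(E)$. The projection formula gives
\[
H^i(P,\ E'\otimes V\otimes A^m)\ \cong\ \bigoplus_{a=0}^{p-1}H^i(P,\ E\otimes F^*V\otimes A^{pm+a}),
\]
so $r(E'\otimes V)=\lfloor r(E\otimes F^*V)/p\rfloor$. Applying Proposition~\ref{proposition:support} in both directions, we obtain
\[
|\,r(E\otimes F^*V)-p\,r(E\otimes V)\,|\ \le\ C
\]
with $C$ independent of $V$. Replace $V$ by $F^{e*}V$, divide by $p^{e+1}$, and sum over $e\ge0$.
\end{proof}

For vector bundles, we can now put the estimate on divided powers from~\cite[Proposition~3.1]{BBLSZ2} in its sharp form. Recall that $\Gamma^sV=(\Sym^sV^\vee)^\vee$.

\begin{proposition}
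\label{proposition:gamma}
Suppose $P$ is connected, of positive dimension, and let $\calN$ be a nonzero vector bundle on $P$. In characteristic zero, let $\tau$ be the least real number such that $\zeta+\tau H$ is nef on $\PP(\calN)$, where $H$ is the pullback of $A$. In characteristic $p>0$, set $\tau\colonequals\lim r(F^{e*}\calN)/p^e$. Then there is a constant $C$ such that
\[
r(\Gamma^s\calN)\ \le\ \tau s+C\qquad\text{for all } s\ge0.
\]
In positive characteristic, one also has $r(\Gamma^s\calN)\ge\tau s-C$ for infinitely many $s$.
\end{proposition}

\begin{proof}
In characteristic zero, $\Gamma^s\calN\cong\Sym^s\calN$, so the cohomology of $\Gamma^s\calN\otimes A^j$ is that of $s\zeta+jH$ on $\PP(\calN)$. Choose an integer $a$ with $\zeta+aH$ ample, and let $m_0$ be given by Fujita's theorem for this class. If $s\ge m_0$ and $j\ge m_0a+\tau(s-m_0)$, then $s\zeta+jH-m_0(\zeta+aH)$ is nef, so $s\zeta+jH$ has no higher cohomology. This gives the upper bound.

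Assume now that the characteristic is $p>0$. For a nonzero vector bundle $V$, write $\hat r(V)\colonequals\lim r(F^{e*}V)/p^e$. By Corollary~\ref{corollary:frobenius}, the difference $r(V)-\hat r(V)$ is bounded independently of $V$.

We first resolve $V$ by powers of $A$, as in~\cite[Corollary~3.2]{Arapura1}. Let $A^b$ be very ample, and set $m\colonequals r(V)+b\dim P+1$. By Mumford's theorem, the map
\[
V_0\colonequals\bigoplus_{a=m}^{m+b-1}H^0(P,\ V\otimes A^a)\otimes_\FF A^{-a}\ \longrightarrow\ V
\]
is surjective, and is surjective on global sections after twisting by $A^{m'}$ for any $m'\ge m$. Its kernel $K$ is therefore a vector bundle with $r(K)\le\max\{m,\ m+b+r(\calO_P)\}$. Iterating, we obtain a resolution $V_\bullet\to V$ by vector bundles such that, for $i<\dim P$, the term $V_i$ is a sum of line bundles $A^{-a}$ with $a\le r(V)+C$. Here $C$ is independent of $V$. Tensoring with another nonzero vector bundle $V'$ and using~\eqref{equation:resolution} gives
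\begin{equation}
\label{equation:tensor}
r(V\otimes V')\ \le\ r(V)+r(V')+C.
\end{equation}

Next, following~\cite{BBLSZ2}, we take derived divided powers of this resolution. Let $K_\bullet$ be the simplicial sheaf attached to $V_\bullet$ by the Dold-Kan correspondence; each $K_i$ is a finite sum of copies of $V_0,\dots,V_i$. The augmentation $K_\bullet\to V$ is locally a simplicial homotopy equivalence, and hence so is $\Gamma^sK_\bullet\to\Gamma^sV$. This yields a resolution of $\Gamma^sV$ whose terms in degrees less than $\dim P$ are sums of line bundles $A^{-a}$ with $a\le s(r(V)+C)$. Thus
\[
r(\Gamma^sV)\ \le\ s\,r(V)+sC+r(\calO_P).
\]
Take $V=F^{e*}\calN$, divide by $p^e$, and let $e$ tend to infinity. Since $\Gamma^s$ commutes with pullback, we get $\hat r(\Gamma^s\calN)\le\tau s$. As $r-\hat r$ is bounded, the upper bound follows.

For the lower bound, let $n$ be the rank of $\calN$, and set $U\colonequals\FF^n$. Homogeneous polynomial representations of $\GL(U)$ of degree $p^e$ are the same as modules over the Schur algebra $\Gamma^{p^e}(\End U)$, see~\cite[Chapter~2]{Green}, and the regular representation of this algebra is $\Gamma^{p^e}(U^{\oplus n})$. Resolve the $e$-th Frobenius twist of $U$ by finitely generated free modules, and pass to the vector bundles associated with the frame bundle of $\calN$. The result is a resolution of $F^{e*}\calN$ by finite sums of bundles
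\[
\Gamma^{s_1}\calN\otimes\dots\otimes\Gamma^{s_n}\calN\qquad\text{with } s_1+\dots+s_n=p^e.
\]
Since $\hat r(F^{e*}\calN)=\tau p^e$, it follows from~\eqref{equation:resolution} and~\eqref{equation:tensor} that one such tuple satisfies
\[
\sum_{i=1}^n\big(r(\Gamma^{s_i}\calN)-\tau s_i\big)\ \ge\ -C,
\]
with $C$ independent of $e$. Each summand is bounded above by what we have proved, so each is bounded below as well. The largest $s_i$ is at least $p^e/n$, so letting $e$ vary produces infinitely many values of $s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:lci}]
Write $\nu\colonequals\nu_{d-1}$, and compute $r$ with respect to $\calO_Y(1)$. Both $\nu(t)$ and $\sigma$ are maxima over the connected components of $X$, so we may assume that $X$ is connected. If $\calN=0$, then $X_t=X$ is Cohen-Macaulay and $\sigma=0$, and~\eqref{equation:depth} applies. Otherwise $\sigma=\max\{0,\tau\}$, with $\tau$ as in Proposition~\ref{proposition:gamma}.

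The dualizing sheaf $\omega_X$ is a line bundle and $\calG_s=\Sym^s(\calN^\vee)$, so Serre duality gives
\begin{equation}
\label{equation:duality}
\nu(\calG_s)\ =\ r(\omega_X\otimes\Gamma^s\calN).
\end{equation}
By Proposition~\ref{proposition:support}, this differs from $r(\Gamma^s\calN)$ by a bounded amount. Proposition~\ref{proposition:gamma} and~\eqref{equation:up} now show that
\[
\nu(t)\ \le\ \max_{0\le s<t}\nu(\calG_s)\ \le\ \sigma t+C.
\]

As $\nu(t)\ge0$, we may assume for the lower bound that $\sigma=\tau>0$. In positive characteristic, Proposition~\ref{proposition:gamma} and~\eqref{equation:down} give infinitely many $s$ for which one of $\nu(s)$ and $\nu(s+1)$ is at least $\sigma s-C$, as required.

In characteristic zero, let $t\ge2$. The terms of $0\to\calG_{t-1}\to\calO_{X_t}\to\calO_{X_{t-1}}\to0$ are Cohen-Macaulay of pure dimension $d$, so dualizing gives a surjection
\[
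\omega_{X_t}\longrightarrow\omega_X\otimes\Sym^{t-1}\calN.
\]
Moreover $r(\omega_{X_t})=\nu(t)$. Apply Mumford's theorem on $Y$, and tensor with a fixed globally generated twist of $\omega_X^{-1}$. We find an integer $C$, independent of $t$, such that the bundle $(\Sym^{t-1}\calN)(\nu(t)+C)$ is globally generated. Then $(t-1)\zeta+(\nu(t)+C)H$ is nef, whence $\nu(t)+C\ge\sigma(t-1)$.
\end{proof}

For Theorem~\ref{theorem:general}, we work on the exceptional divisor, where divided powers give way to powers of a line bundle:

\begin{proposition}
\label{proposition:line}
Let $L$ be a line bundle on $P$, and let $E\in D^b_{coh}(P)\cap D^{\le0}$ satisfy $r(E)\neq-\infty$. For integers $q\ge0$ and $u$, set
\[
P_q\colonequals\bigcup_{l\le q}\Supp\calH^{-l}(E)\qquad\text{and}\qquad\rho(u)\colonequals r(E\otimes L^u).
\]
Then $\theta\colonequals\limsup_{u\to\infty}\rho(u)/u$ is finite, and the following hold for some constant $C$.
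\begin{enumerate}
\item Let $x\in\QQ$. For $L+xA$ to be $q$-ample on $P_q$ for every $q\ge0$, it is sufficient that $x>\theta$, and necessary that $x\ge\theta$.
\item In positive characteristic, $\rho(u)\le\theta u+C$ for all $u\ge0$, and $\rho(u)\ge\theta u-C$ for infinitely many $u\ge0$.
\item In characteristic zero, $\rho(u)\ge\theta u-C$ for all $u\ge0$, so $\rho(u)/u$ converges to $\theta$.
\end{enumerate}
\end{proposition}

\begin{proof}
Comparing $E$ with $E\otimes L$ by Proposition~\ref{proposition:support} shows that $\rho$ takes finite values, and that $|\rho(u+1)-\rho(u)|$ is bounded. Hence $\theta$ is finite. Choose $q_0\ge\dim P$ with $\calH^{-l}(E)=0$ for $l>q_0$, and consider the finitely many pairs $(W,q)$, where $0\le q\le q_0$ and $W$ is a reduced irreducible component of $P_q$. Comparing $E$ with $\bigoplus\calO_W[q]$ gives
\begin{equation}
\label{equation:components}
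\Big|\,\rho(u)-\max_{(W,q)}r(\calO_W[q]\otimes L^u)\,\Big|\ \le\ C.
\end{equation}

(1) Write $x=a/b$ with $b>0$, and set $M\colonequals L^b\otimes A^a$. If $G$ is a coherent sheaf supported on $P_q$, then Proposition~\ref{proposition:support} gives $r(G[q]\otimes M^n)\le\rho(bn)-an+C$. When $x>\theta$, this is negative for $n\gg0$, so $M$ is $q$-ample on $P_q$.

Conversely, suppose $M$ is $q$-ample on $P_q$ for every $q$. Choose $h>0$ such that $A^h$ is globally generated, say by $N$ sections. For $n\gg0$ and each pair $(W,q)$, one has
\[
H^i(W,\ M^n\otimes L^v\otimes A^m)=0\qquad\text{for } i>q,\quad 0\le v<b,\quad 0\le m<hN.
\]
Using~\eqref{equation:koszul} with $B=A^h$ and induction on $m$, the vanishing extends to all $m\ge0$. By~\eqref{equation:components}, we get $\rho(bn+v)\le an+C$, and so $\theta\le x$.

(2) By Corollary~\ref{corollary:frobenius}, the limit $\hat\rho(y)\colonequals\lim\rho(p^ey)/p^e$ exists for $y\in\ZZ[1/p]$, and $\rho-\hat\rho$ is bounded on $\ZZ$. Since $\rho$ is Lipschitz, $\hat\rho$ extends to a Lipschitz function on $\RR$, which satisfies $\hat\rho(py)=p\hat\rho(y)$. The function $\hat\rho(y)/y$ on $(0,\infty)$ therefore attains a maximum $\theta'$ at some $y_0\in[1,p]$. It follows that $\rho(u)\le\theta'u+C$ for all $u\ge0$, and that $\rho(u)\ge\theta'u-C$ for $u=\lfloor p^ey_0\rfloor$. These inequalities force $\theta'=\theta$.

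(3) By~\eqref{equation:components} and Totaro's theorem, there is an integer $C$ such that $L^u\otimes A^{\rho(u)+C}$ is $q$-ample on $W$, for each pair $(W,q)$ and each $u\ge1$. By (1), we have $(\rho(u)+C)/u\ge\theta$.
\end{proof}

We shall also need to know that $\theta$ is negative in our application. The following lemma is a linear form of Sommese's vanishing theorem~\cite{Sommese}; the method of cutting by ample divisors is that of K\"uronya~\cite{Kuronya}.

\begin{lemma}
\label{lemma:fibers}
Let $P\to X$ be a morphism of projective schemes, let $H$ be the pullback of an ample line bundle on $X$, and suppose $A$ is very ample. Let $q\ge0$, and let $G$ be a coherent sheaf on $P$ such that the closed fibers of $\Supp G\to X$ have dimension at most $q$. Then there are constants $\varepsilon>0$ and $C$ such that
\[
r(G[q]\otimes H^u)\ \le\ C-\varepsilon u\qquad\text{for all } u\ge0.
\]
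\end{lemma}

\begin{proof}
We use induction on $q$; after filtering $G$, we may assume that $G=\calO_W$ with $W$ integral. If $q=0$, then $H$ is ample on $W$, so $H^b\otimes A^{-1}$ is nef on $W$ for some $b>0$. Fujita's theorem on $W$ gives $r(\calO_W\otimes H^u)<m_0-\lfloor u/b\rfloor$.

Let $q\ge1$. Fix $b>\dim X$, and view $T\colonequals H^0(P,A^b)$ as an affine space. The pairs $(x,f)$ such that the zero locus of $f$ in the fiber $W_x$ has dimension at least $q$ form a closed subset of $X\times T$. Vanishing on a subvariety of positive dimension imposes at least $b+1$ conditions on $T$, so this subset has dimension less than $\dim T$. A general $f\in T$ thus cuts out a closed subscheme $W'\subsetneq W$, possibly empty, whose closed fibers have dimension at most $q-1$.

Suppose $m>r(\calO_{W'}[q-1]\otimes H^u)$ and $i>q$. The sequence $0\to\calO_W\otimes A^{-b}\to\calO_W\to\calO_{W'}\to0$ shows that the maps
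\[
H^i(W,\ H^u\otimes A^m)\longrightarrow H^i(W,\ H^u\otimes A^{m+b})\longrightarrow H^i(W,\ H^u\otimes A^{m+2b})\longrightarrow\cdots
\]
are injective. By Serre vanishing, all these groups are zero. Hence $r(\calO_W[q]\otimes H^u)$ is at most $r(\calO_{W'}[q-1]\otimes H^u)$, and the inductive hypothesis applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:general}]
If $Z$ is empty, then $X_t$ is eventually constant and $c_k=0$, so the theorem follows from~\eqref{equation:depth}. Assume that $Z$ is nonempty. Fix $a>0$ such that $A\colonequals\calN_Z^{-1}\otimes H^a$ is very ample on $Z$, and compute $r$ with respect to $A$. Choose $t_0\ge1$ such that $R\pi_*(\calN_Z^{-t})=\calG_t$ for $t\ge t_0$. Then
\begin{equation}
\label{equation:leray}
H^i(X,\ \calG_t(-j))\ =\ H^i(Z,\ A^t\otimes H^{-j-at})\qquad\text{for } t\ge t_0.
\end{equation}
Let $\delta'$ be the minimum of $\depth\calO_{Z,z}$ over all points $z\in Z$, closed or not, for which $\pi(z)$ is closed.

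\smallskip
\emph{Step 1: a linear bound for the sheaves $\calG_t$.}
Fix $k$ with $0\le k<\delta'$, and let $\omega_Z^\bullet$ be the dualizing complex of $Z$. By local duality, the least $l$ with $\calH^{-l}(\omega_Z^\bullet)_z\neq0$ equals $\depth\calO_{Z,z}+\dim\overline{\{z\}}$. Taking $z$ closed shows that
\[
Z_i\ =\ \bigcup_{l\le i}\Supp\calH^{-l}(\omega_Z^\bullet).
\]
Taking $z$ to be a generic point of a closed fiber of $Z_i\to X$ shows that such a fiber, if nonempty, has dimension at most $i-\delta'\le i-k-1$. In particular, $Z_k$ is empty.

The complex $E\colonequals\omega_Z^\bullet[-k-1]$ therefore lies in $D^{\le0}$, and its sets $P_q=Z_{q+k+1}$ have closed fibers of dimension at most $q$. By duality on $Z$,
\[
\beta_k(u)\colonequals\inf\big\{t\in\ZZ\mid H^i(Z,\ A^t\otimes H^{-u})\neq0\ \text{ for some } i\le k\big\}\ =\ -r(E\otimes H^u).
\]
Since $\beta_k(0)\le0$, Proposition~\ref{proposition:line} applies with $L=H$. Lemma~\ref{lemma:fibers}, applied to the cohomology sheaves of $E$, gives
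\[
\lambda_k\colonequals\liminf_{u\to\infty}\beta_k(u)/u\ =\ -\theta\ >\ 0.
\]
For $x\in\QQ_{>0}$, the class $\calN_Z+xH=(x+a)H-A$ is a positive multiple of $H-\frac{1}{x+a}A$. Hence Proposition~\ref{proposition:line}\,(1) yields
\begin{equation}
\label{equation:slope}
c_k\ =\ \max\{0,\ \lambda_k^{-1}-a\}.
\end{equation}

Let $0<\lambda<\lambda_k$. Then $\beta_k(u)\ge\lambda u-C$ for all $u\ge0$, with $C$ depending on $\lambda$. If the group~\eqref{equation:leray} is nonzero for some $i\le k$, then $t\ge\beta_k(j+at)$. Thus
\begin{equation}
\label{equation:graded}
\nu_k(\calG_t)\ \le\ (\lambda^{-1}-a)\,t+C\qquad\text{for all } t\ge t_0.
\end{equation}
In positive characteristic, Proposition~\ref{proposition:line}\,(2) allows us to take $\lambda=\lambda_k$ here.

\smallskip
\emph{Step 2: the depth stabilizes.}
This is a global version of Brodmann's theorem~\cite{Brodmann}. By~\eqref{equation:graded} and~\eqref{equation:depth}, we have $\depth\calG_t\ge\delta'$ for $t\ge t_0$. Choose a point $z$ realizing $\delta'$, and generators $\mathbf{f}$ for the ideal of $\pi(z)$ on an affine neighborhood $U\subseteq X$. For some $i\le\delta'$, the Koszul cohomology sheaf $\calH^i(\mathbf{f};\calO_Z)$ is nonzero at $z$. For $t\gg0$, Serre's theorems give
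\[
H^i\big(\mathbf{f};\ \calG_t(U)\big)\ =\ H^0\big(\pi^{-1}U,\ \calH^i(\mathbf{f};\calO_Z)\otimes\calN_Z^{-t}\big)\ \neq\ 0.
\]
After increasing $t_0$, we therefore have $\depth\calG_t=\delta'$ for $t\ge t_0$.

For such $t$, the local cohomology sequence of $0\to\calG_t\to\calO_{X_{t+1}}\to\calO_{X_t}\to0$ shows that $\depth X_{t+1}=\delta'$ if $\depth X_t\ge\delta'$, and that $\depth X_{t+1}\ge\depth X_t$ otherwise. So $\depth X_t$ is eventually equal to a constant $\delta\le\delta'$. The assertion for $k\ge\delta$ is now~\eqref{equation:depth}.

\smallskip
\emph{Step 3: the optimal slope.}
Let $0\le k<\delta$, and increase $t_0$ so that $\nu_k(t_0)$ is finite. Combining~\eqref{equation:up}, \eqref{equation:slope}, and~\eqref{equation:graded} gives $\limsup\nu_k(t)/t\le c_k$. In positive characteristic, it gives $\nu_k(t)\le c_kt+C$ for all $t\ge t_0$.

The lower bounds are trivial if $c_k=0$, so assume from now on that $c_k=\lambda_k^{-1}-a>0$. For $u\gg0$, the integer $t\colonequals\beta_k(u)$ is at least $t_0$, and~\eqref{equation:leray} and~\eqref{equation:down} give
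\[
\max\{\nu_k(t),\ \nu_k(t+1)\}\ \ge\ \nu_k(\calG_t)\ \ge\ u-at.
\]
Along a sequence of values of $u$ with $\beta_k(u)/u$ tending to $\lambda_k$, this shows that $\limsup\nu_k(t)/t\ge c_k$. In positive characteristic, Proposition~\ref{proposition:line}\,(2) supplies infinitely many $u$ with $t\le\lambda_ku+C$. For these, $u-at\ge c_kt-C$, which completes the proof of (1).

\smallskip
\emph{Step 4: the lower bound for every $t$, in characteristic zero.}
Since $\nu_k(t)$ is nondecreasing in $k$, we may replace $k$ by the least index with the same value of $c_k$. Then either $k=0$, or $c_{k-1}<c_k$; in the latter case $\lambda_{k-1}>\lambda_k$ by~\eqref{equation:slope}. Suppose $A$ is generated by $N$ sections.

By Proposition~\ref{proposition:line}\,(3), there is a constant $C_0$ with $\beta_k(u)\le\lambda_ku+C_0$ for all $u\ge0$. Given $t\gg0$, set $u\colonequals\lfloor(t-C_0)/\lambda_k\rfloor$, so that $\beta_k(u)\le t$. If $k>0$, then $\lambda_{k-1}>\lambda_k$ ensures that $\beta_{k-1}(u)>t+N$. In either case,
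\[
H^i(Z,\ A^s\otimes H^{-u})=0\qquad\text{for } i<k \text{ and } s\le t+N.
\]
The complex~\eqref{equation:koszul} with $B=A$, twisted by $A^s\otimes H^{-u}$, now shows that
\[
H^k(Z,\ A^s\otimes H^{-u})\longrightarrow H^k(Z,\ A^{s+1}\otimes H^{-u})^{\oplus N}
\]
is injective for each $s<t$. The group $H^k(Z,\ A^s\otimes H^{-u})$ is nonzero for $s=\beta_k(u)$, and hence also for $s=t$. By~\eqref{equation:leray},
\[
\nu_k(\calG_t)\ \ge\ u-at\ \ge\ c_kt-C.
\]
For $t\gg0$, the right side exceeds $\nu_{k-1}(t)$ by Step 3, so~\eqref{equation:down} gives $\nu_k(t+1)\ge c_kt-C$. Enlarging $C$ proves (2).
\end{proof}

Theorem~\ref{theorem:general} and~\eqref{equation:depth} immediately give the exact scope of Theorem~\ref{theorem:BBLSZ}:

\begin{corollary}
Let $X\subseteq Y$ be arbitrary, and fix $k\ge0$. There is an integer $c$ with
\[
H^i(X_t,\ \calO_{X_t}(j))=0\qquad\text{for all } t\ge1,\ \ i\le k,\ \text{ and } j<-ct
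\]
if and only if $\depth X_t>k$ for every $t\ge1$.
\end{corollary}

In terms of local cohomology, one has:

\begin{corollary}
\label{corollary:local}
Let $R$ be a standard graded ring over a field, with homogeneous maximal ideal $\frakm$. Let $I$ be a homogeneous ideal with $\dim R/I\ge1$, and let $k\ge1$ be such that $H^i_\frakm(R/I^t)$ has finite length for all $i\le k$ and $t\gg0$. For such $t$, let $b_t$ be the least nonnegative integer with
\[
{H^i_\frakm(R/I^t)}_j=0\qquad\text{for all } i\le k \text{ and } j<-b_t.
\]
Then the sequence $b_t/t$ is bounded, and in characteristic zero it converges.
\end{corollary}

\begin{proof}
Take $Y=\Proj R$ and $X=\Proj R/I$. For $j<0$, one has ${H^0_\frakm(R/I^t)}_j=0$, and
\[
{H^{i+1}_\frakm(R/I^t)}_j\ =\ H^i(X_t,\ \calO_{X_t}(j))\qquad\text{for each } i\ge0.
\]
Thus $\nu_{k-1}(t)=b_t$ is finite for $t\gg0$, and Theorem~\ref{theorem:general} applies.
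\end{proof}

\begin{remark}
Dao and Monta\~no~\cite[Question~1.1]{DM2} ask about a linear bound, and a limiting slope, for the initial degree of a single module $H^k_\frakm(R/I^t)$ of finite length. Corollary~\ref{corollary:local} treats the indices $i\le k$ together, and only in negative degrees. We make no assertion when finite length is assumed for one index alone.
\end{remark}

\begin{remark}
\label{remark:open}
In characteristic zero, Theorem~\ref{theorem:general} gives $c_kt-C\le\nu_k(t)\le c_kt+o(t)$. We have bounded the error in the situation of Theorem~\ref{theorem:lci}, but not in general. It would suffice to prove that $\rho(u)\le\theta u+C$ in Proposition~\ref{proposition:line}\,(3), which is a form of Fujita's theorem for $q$-ample line bundles. We do not know whether this holds.
\end{remark}

\section{Examples}

The slope in~\cite[Example~4.1]{BBLSZ2} is an integer. Using Ferrand's doubling construction~\cite{Ferrand}, we show that it can be irrational, in which case $\nu_{d-1}(t)$ does not eventually agree with a linear function.

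\begin{example}
\label{example:irrational}
Let $\FF$ have characteristic zero, and let $S$ be the product of an elliptic curve with itself. Write $f_1,f_2$ for fibers of the two projections, and $\Delta$ for the diagonal. Embed $S$ in $Y\colonequals\PP^8$ by $H\colonequals3(f_1+f_2)$, and let $L$ be the globally generated line bundle $\calO_S(2f_1+2\Delta)$. The normal bundle $\calN_S$ is globally generated of rank $6$, so $\calN_S\otimes L$ has a nowhere vanishing section. This gives an exact sequence
\[
0\longrightarrow K\longrightarrow\calI_S/\calI_S^2\longrightarrow L\longrightarrow0.
\]
Define $X$ by $\calI\colonequals\ker(\calI_S\to L)$. Locally $\calI_S=(z_1,\dots,z_6)$ and $\calI=(z_1^2,z_2,\dots,z_6)$, so $X$ is an lci surface. The surjection $\calI/\calI\calI_S\to K$ has kernel $\calI_S^2/\calI\calI_S\cong L^2$, and dualizing gives
\[
0\longrightarrow K^\vee\longrightarrow\calN|_S\longrightarrow L^{-2}\longrightarrow0.
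\]
The bundle $K^\vee$ is a quotient of $\calN_S$, and is therefore nef. Hence $\sigma$ is the least $x\ge0$ for which $xH-2L$ is nef. On an abelian surface, a class is nef precisely when its square and its degree are nonnegative. Since $(xH-2L)^2=18x^2-72x+32$, Theorem~\ref{theorem:lci} gives
\[
\nu_1(t)\ =\ \Big(2+\frac{2\sqrt5}{3}\Big)\,t+O(1).
\]
\end{example}

For a smooth subvariety of $\PP^n$ in characteristic zero, $\nu_{d-1}(t)=0$ for all $t$ by~\cite[Theorem~1.4]{BBLSZ1}. In positive characteristic, linear growth can occur in every embedding:

\begin{example}
\label{example:smooth}
Let $X$ be a smooth projective variety of dimension $d\ge2$ in characteristic $p>0$, with an ample line bundle $L$ such that $H^1(X,L^{-1})\neq0$; Raynaud's surfaces~\cite{Raynaud} are examples. We claim that $\sigma>0$ for each embedding $X\subset\PP^n$.

We begin with a well-known argument of Mumford and Tango. Replacing $L$ by a power, we may assume that $H^1(X,L^{-p})=0$. Since $F_*\calO_X/\calO_X$ embeds in $F_*\Omega_X$, there is then a nonzero map $L^p\to\Omega_X$. Choose $b$ such that $L^{p^{b+1}}(-1)$ has a nonzero section. For $e\ge b$ and $j\colonequals p^{e-b}$, it follows that $(F^{e*}\Omega_X)(-j)$ has a nonzero section. On the other hand, the middle term of
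\[
0\longrightarrow(F^{e*}\calN^\vee)(-j)\longrightarrow(F^{e*}\Omega_{\PP^n}|_X)(-j)\longrightarrow(F^{e*}\Omega_X)(-j)\longrightarrow0
\]
embeds in $\calO_X(-p^e-j)^{\oplus(n+1)}$, and so has none. Thus $H^1(X,\ (F^{e*}\calN^\vee)(-j))\neq0$. By Serre duality, $r(\omega_X\otimes F^{e*}\calN)\ge p^{e-b}$, and Proposition~\ref{proposition:support} gives $\sigma\ge p^{-b}$.
\end{example}

Finally, $\nu_{d-1}(t)/t$ need not converge in positive characteristic, and the slopes in characteristic $p$ need not approach the slope in characteristic zero. The cohomology of the bundles below was analyzed in detail by Gao and Raicu~\cite{GaoRaicu}; a rough estimate suffices here.

\begin{example}
\label{example:oscillation}
Let $T$ be the tangent bundle of $\PP^2$, and take $Y\colonequals\PP(\calO_{\PP^2}(1)\oplus T)$ with its tautological line bundle, which is ample. Let $X\cong\PP^2$ be the section given by the quotient $\calO_{\PP^2}(1)$. Then $\calO_X(1)$ is the usual polarization, and $\calN=\Omega_{\PP^2}(1)\cong V(-1)$, where $V\colonequals T(-1)$. As $V$ is globally generated and restricts to $\calO\oplus\calO(1)$ on a line, $\sigma=1$ in characteristic zero.

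Suppose the characteristic is $p>0$. Pulling back the Euler sequence gives
\[
H^1\big(X,\ (F^{e*}\calN)(j)\big)\ =\ {\Big(\FF[x,y,z]/(x^{p^e},\,y^{p^e},\,z^{p^e})\Big)}_{p^e+j},
\]
and shows that $H^2$ vanishes for $j\ge-2$. Hence $r(F^{e*}\calN)=2p^e-3$, so $\sigma=2$ for every $p$.

Now let $e\ge1$ and $s<p^e$. By Steinberg's tensor product theorem for $\GL_2$, see~\cite[II.3.17]{Jantzen}, the bundle $\Gamma^sV$ has a filtration with quotients
\[
(\det V)^b\otimes\bigotimes_{i=0}^{e-1}F^{i*}\Sym^{m_i}V,\qquad\text{where } b\ge0 \text{ and } 0\le m_i<p.
\]
Here $\det V=\calO_X(1)$. By the Euler sequence, $F^{i*}\Sym^{m_i}V$ is the quotient of a trivial bundle by a sum of copies of $\calO_X(-p^i)$. Tensoring these presentations resolves the displayed bundle by a complex whose terms in degrees $0$ and $1$ are sums of line bundles $\calO_X(-a)$ with $a\le p^{e-1}$. So $r(\Gamma^sV)\le p^{e-1}-3$ by~\eqref{equation:resolution}, and~\eqref{equation:duality} gives $\nu_1(\calG_s)\le s+p^{e-1}$. It follows from~\eqref{equation:up} that $\nu_1(p^e)<p^e+p^{e-1}$. Therefore
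\[
\liminf_{t\to\infty}\frac{\nu_1(t)}{t}\ \le\ 1+\frac1p\ <\ 2\ =\ \limsup_{t\to\infty}\frac{\nu_1(t)}{t}.
\]
\end{example}

\end{document}
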